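# Free boundaries that are singular at all times in the obstacle problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schaeffer's conjecture, in its formulation for increasing families, asserts that almost every solution in such a family has a regular free boundary. We show that it fails for obstacles of any prescribed finite smoothness when the dimension is large. For every $n\ge3$ we construct an obstacle in $\mathbb R^n$, of class $C^{n-1,\alpha}$ for all $\alpha<1$ and with Laplacian close to $-1$, whose free boundary is singular at every time of the associated Hele-Shaw evolution. The corresponding Coulomb equilibrium measure has a singular support for every total mass.

More generally, for $2<s\le n$, an obstacle lying in $C^\beta$ for all $\beta<s$ can have a singular set of dimension at least $n-s$ at all times. For $s\le4$ we prove the matching upper bound at almost every time. In particular, the critical smoothness of the obstacle in $\mathbb R^3$ is three derivatives.

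## 1. Introduction

### 1.1. Motivation of the problem

Fix an obstacle and raise the value prescribed at infinity, so that the contact set shrinks. Must its boundary be regular at most times, or at least at some time? Serfaty and Serra [SS] described the motion of the free boundary for obstacles in $C^{k+1,\alpha}$, $k\ge1$, assuming that the initial free boundary is regular. The question is how often this assumption holds.

Singular points do occur [S2], but Schaeffer [S1] conjectured that they are generically absent. For increasing one-parameter families, the conjecture says that the singular times form a null set. This was proved in the plane by Monneau [M]. For obstacles with constant Laplacian, Figalli, Ros-Oton and Serra [FRS] showed that the singular set is $\mathcal H^{n-4}$-null at almost every time, which settles $n\le4$. The recent preprints of Kim [K] and Hu [H] treat $n=5$ and $n=6$. These works use expansions of increasingly high order at singular points; see also [FZ].

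The same question arises for Coulomb gases, where the parameter is the total mass of the equilibrium measure. For the logarithmic gas on the line, almost every mass is regular. This is due to Kuijlaars and McLaughlin [KM] for analytic external fields, and to Colombo and Figalli [CF] for fields that are only $C^{2,\alpha}$.

These statements resemble Sard's theorem, which needs $n$ derivatives in $\mathbb R^n$ by Whitney's example [Wh]. By contrast, Caffarelli's regularity theory needs only a $C^{2,\alpha}$ obstacle in every dimension. We show that regularity at almost every time is subject to Whitney's obstruction. To our knowledge, no example with a set of singular times of positive measure was known. The closest we know is a parabolic example in [Z], whose singular times contain an uncountable set of dimension zero.

### 1.2. Setting of the study

Let $n\ge3$. For noninteger $\beta$, we write $C^\beta$ for the usual Hölder class, and we put $C^{s-}=\bigcap_{\beta<s}C^\beta_{\rm loc}$. We consider obstacles satisfying
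$$h\in C^{s-}(\mathbb R^n)\ \text{ with } s>2,\qquad f:=-\Delta h>0,\qquad \lim_{|x|\to\infty}h(x)=-\infty. \tag{1.1}$$
For $t\in\mathbb R$, let $u^t$ solve
$$\min\{-\Delta u^t,\ u^t-h\}=0\ \text{ in }\mathbb R^n,\qquad \lim_{|x|\to\infty}u^t(x)=t. \tag{1.2}$$
Equivalently, $u^t$ is the least superharmonic majorant of $\max\{h,t\}$. It is nondecreasing in $t$, and it depends on $\max\{h,t\}$ in a $1$-Lipschitz way in the uniform norm.

The function $\tilde u^t:=u^t-h\ge0$ is locally $C^{1,1}$ and solves $\Delta\tilde u^t=f\chi_{\{\tilde u^t>0\}}$. We write
$$\Omega^t=\{\tilde u^t>0\},\qquad\Gamma^t=\partial\Omega^t,$$
and we denote by $\Sigma^t\subset\Gamma^t$ the set of singular points. Throughout, $\dim$ is Hausdorff dimension, and a negative upper bound on it means that the set is empty.

### 1.3. Main results

**Theorem 1.1.** *Let $n\ge3$, $2<s\le n$ and $\varepsilon\in(0,1)$. There is $h\in C^{s-}(\mathbb R^n)$ with*
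$$|\Delta h+1|\le\varepsilon,\qquad \max h=0,\qquad h(x)\le C-c|x|^2\quad(c>0),$$
*such that, for every $t<0$, the set $\Sigma^t$ is uncountable and*
$$\dim\Sigma^t\ge n-s.$$

For $t\ge0$ the solution is constant, so the theorem covers the whole evolution. Taking $s=n$, the regularity hypothesis of [SS] can fail at all times for an obstacle in $C^{k+1,\alpha}$ as soon as $n\ge k+2$.

Restricted to a compact time interval and a large ball, the family satisfies the uniform monotonicity condition of [FRS], by (5.1) below. Thus the theorems of [FRS, K, H] become false if the constant right hand side is replaced by one of class $C^{n-3,\alpha}$.

The exponent $n-s$ is optimal for $s\le4$.

**Theorem 1.2.** *Let $n\ge3$ and $2<s\le4$, and let $h$ satisfy (1.1). Then*
$$\dim\Sigma^t\le n-s\qquad\text{for almost every }t.$$

For $f\equiv1$ this is contained in [FRS]. We follow their scheme, shortened by the frequency gap of Franceschini and Savin [FSa]. The new point is the sharp dependence on the smoothness of $h$.

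**Corollary 1.3.**

*(i) In $\mathbb R^3$, the free boundary is regular for almost every $t$ whenever $h$ satisfies (1.1) with some $s>3$. This is false for $s=3$.*

*(ii) For every $n\ge3$ there is an external field $Q\in C^{n-}(\mathbb R^n)$, with quadratic growth and $1\le\Delta Q\le3$, such that for every $m>0$ the support of the Coulomb equilibrium measure of mass $m$ has uncountably many singular boundary points.*

### 1.4. Open questions

We do not decide the conjecture for increasing families when the obstacle is $C^\infty$ and $n\ge7$. Our results suggest that Theorem 1.2 holds for every $s>2$, so that the critical smoothness is $n$ in all dimensions. We also leave open the case of $C^3$ obstacles in $\mathbb R^3$.

### 1.5. Structure of the proof and organisation of the paper

The obstacle has the form $-\frac12x_n^2+\delta g(x')$ with $\delta$ small, so the contact set is a thin sheet. We want the thickness of the sheet to behave like Whitney's function, whose critical values fill an interval. However, the thickness depends on $g$ in a nonlinear and nonlocal way: each hole opened in the sheet changes the thickness everywhere else.

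We deal with this in two steps. First, we make the sheet much thicker in the gaps of a Cantor set than near the set itself. This confines the holes and makes the problem almost linear at each scale. Second, we attach a polynomial correction to each piece of the Cantor set. It cancels the effect of the rest of the sheet at the times when that piece should be singular. The times and the corrections are chosen together by a fixed point theorem.

Section 2 contains preliminaries. Section 3 gives the local construction, which produces an interval of singular times. In Section 4 we combine countably many copies of it to prove Theorem 1.1. Section 5 proves Theorem 1.2, using an expansion established in Appendix A.

## 2. Preliminaries

We write $x=(x',x_n)$ and identify $\Pi=\{x_n=0\}$ with $\mathbb R^{n-1}$. Balls in $\Pi$ are denoted by $B'_r$, and $\mathcal H$ is surface measure on $\Pi$. "Even" and "odd" refer to the variable $x_n$. On $\Pi$, the derivative $\partial_n$ is taken from above.

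### 2.1. Known results

We use Caffarelli's dichotomy [C1, C2]; see [FGS] for Hölder right hand sides. A point $x\in\Gamma^t$ is of one of two kinds. At a *regular* point the contact set has density $1/2$. At a *singular* point,
$$\tilde u^t(x+X)=p(X)+o(|X|^2), \tag{2.1}$$
where $p\ge0$ is a quadratic form with $\Delta p=f(x)$. We call the rank of $p$ the rank of the point.

For bounded $\gamma$ supported in $B_2'$, let $S\gamma$ be the single layer potential that solves $-\Delta S\gamma=2\gamma\mathcal H$ and vanishes at infinity. It is continuous and even, and $\partial_nS\gamma=-\gamma$ on $\Pi$ when $\gamma$ is Hölder continuous. We have
$$\|S\gamma\|_{C^\beta(\{x_n\ge0\})}\le C_\beta\|\gamma\|_{C^{\beta-1}},\qquad 0\le S\chi_E\le C|E|^{1/(n-1)}. \tag{2.2}$$
The first bound is the Schauder estimate, for noninteger $\beta>1$. The second follows by integrating the kernel $|x-y|^{2-n}$ over $E$.

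Let $\mathcal P$ be the space of polynomials of degree at most $n-2$ on $\Pi$, with norm $\|R\|=\sup_{B_1'}|R|$. For $R\in\mathcal P$, put
$$\widehat R(x)=\sum_{k\ge0}(-1)^k\frac{|x_n|^{2k+1}}{(2k+1)!}\,\Delta^kR(x').$$
This function is harmonic off $\Pi$, vanishes on $\Pi$, and has $\partial_n\widehat R=R$ there.

Let $\mathcal V$ be the space of even functions $V\in C(\overline{B_1})$ that vanish on $\Pi$ and are harmonic in $B_1\setminus\Pi$. For $z\in B'_{1/8}$, let $T_zV\in\mathcal P$ be the Taylor polynomial of degree $n-2$ of $\partial_nV|_\Pi$ at $z$. Odd reflection gives constants $A,C$ depending only on $n$ such that
$$\|T_zV\|\le A\|V\|_\infty,\qquad |V-\widehat{T_zV}|\le C\|V\|_\infty|x-z|^n\ \text{ in }B_{1/2}. \tag{2.3}$$
By the boundary Harnack inequality,
$$V\le C\,V(e_n/2)\,|x_n|\ \text{ in }B_{1/2}\qquad\text{if }V\ge0. \tag{2.4}$$

### 2.2. A Cantor set and a family of densities

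Fix $2<s\le n$. Let $J$ be a large integer depending only on $n$ and $s$. Put $r_J=a_J=1$ and, for $j\ge J$,
$$r_{j+1}=\frac{r_j}{j},\qquad a_{j+1}=\frac{\log^2j}{j^{s}}\,a_j,\qquad b_j=\frac{a_j}{r_j},\qquad N_j=\Big\lfloor\frac{j^{s-1}}{\log j}\Big\rfloor,\qquad M_j=2\lfloor j^{n-s}\rfloor.$$
By the ratio test,
$$a_jr_j^{-\beta}\ \text{ decays faster than any geometric sequence, for each }\beta<s. \tag{2.5}$$

We build a tree whose nodes $\sigma$ have a generation $|\sigma|\ge J$ and a centre $y_\sigma\in\Pi$. The root has generation $J$ and centre $0$. A node $\sigma$ of generation $j$ has $N_jM_j$ children $\sigma'$, divided into $N_j$ groups of $M_j$. Their centres lie in $B'_{r_j/8}(y_\sigma)$, at mutual distance at least $4r_{j+1}$. There is room for them when $J$ is large, because
$$N_jM_j\le\frac{2j^{n-1}}{\log j}. \tag{2.6}$$
The discs $B'_{2r_{j+1}}(y_{\sigma'})$ are disjoint and lie in $B'_{r_j/4}(y_\sigma)$. We write $B_\sigma=B_{r_j}(y_\sigma)$.

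Fix $\zeta\in C_c^\infty(B_2')$ with $0\le\zeta\le1$ and $\zeta=1$ on $B_1'$. Define
$$\zeta_\sigma=\zeta\Big(\frac{\cdot-y_\sigma}{r_j}\Big),\qquad\omega_\sigma=\zeta_\sigma-\sum_{\sigma'\text{ child of }\sigma}\zeta_{\sigma'}\ \ge0.$$

Let $\mathcal X$ be the set of families $\mathbf R=(R_\sigma)$, indexed by the nodes other than the root, with $R_\sigma\in\mathcal P$ and $\|R_\sigma\|\le A$. It is convex, and compact in the product topology. To $\mathbf R\in\mathcal X$ we associate
$$\gamma=\sum_{j\ge J}b_j\sum_{|\sigma|=j}\bigg(2^j\omega_\sigma+\sum_{\sigma'\text{ child of }\sigma}\zeta_{\sigma'}\,R_{\sigma'}\Big(\frac{\cdot-y_\sigma}{r_j}\Big)\bigg),\qquad\varphi_{\mathbf R}=S\gamma|_\Pi. \tag{2.7}$$
We also define
$$\Phi_{\rm root}=S\gamma,\qquad\Phi_{\sigma'}=\Phi_\sigma+a_j\widehat{R_{\sigma'}}\Big(\frac{\cdot-y_\sigma}{r_j}\Big).$$
Each $\Phi_\sigma$ is even, harmonic off $\Pi$, and equal to $\varphi_{\mathbf R}$ on $\Pi$. Its rescaled density is
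$$G_\sigma(x')=-b_j^{-1}\,\partial_n\Phi_\sigma(y_\sigma+r_jx'),\qquad j=|\sigma|.$$

**Lemma 2.1.** *For $J$ large, the following hold uniformly in $\mathbf R\in\mathcal X$.*

*(i) The function $\varphi_{\mathbf R}$ is bounded in $C^\beta(\Pi)$ for each $\beta<s$. There is $\Lambda\ge1$ such that $|\varphi_{\mathbf R}|\le\Lambda$, $|\nabla S\gamma|\le\Lambda$, and $|\partial_{nn}\Phi_\sigma|\le\Lambda$ in $B_\sigma\setminus\Pi$ for every $\sigma$. The map $\mathbf R\mapsto S\gamma$ is continuous in the uniform norm.*

*(ii) If $|\sigma|=j$, then $-2A\le G_\sigma\le2^{j+1}$ in $B_1'$. Moreover $G_\sigma\ge j^n$ in $B_1'\setminus E_\sigma$, where $E_\sigma\subset B'_{1/2}$ and $|E_\sigma|\le j^{-n(n-1)}$.*

*Proof.* (i) For $1<\beta<s$, the $j$-th term of (2.7) has $C^{\beta-1}$ norm at most
$$C2^jb_jr_{j+1}^{1-\beta}=C2^jj^{\beta-1}a_jr_j^{-\beta}.$$
This is summable by (2.5), and we apply (2.2). In $B_\sigma\setminus\Pi$ we also have $|D^2(\Phi_\sigma-S\gamma)|\le C\sum_ia_ir_i^{-2}<\infty$. Continuity follows because the series (2.7) converges uniformly on $\mathcal X\times\Pi$.

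(ii) Consider (2.7) on $B_\sigma\cap\Pi$. The functions $\omega$ of the strict ancestors of $\sigma$ vanish there. The cutoffs of $\sigma$ and of its ancestors equal $1$, so their polynomials cancel in $\partial_n\Phi_\sigma$. The other branches contribute nothing. Hence $b_jG_\sigma$, in the original variables, is the sum of the brackets in (2.7), with their weights, over $\sigma$ and its descendants.

For $J$ large we have $i^{-n}\le b_{i+1}/b_i\le1/4$ for all $i\ge J$. The polynomial terms therefore contribute at most $2A$ to $|G_\sigma|$. The functions $\omega$ have sum at most $1$, and $2^ib_i$ decreases, so they contribute a number in $[0,2^j]$.

Let $m=\lceil\log j\rceil$. Let $E_\sigma$ be the rescaled union of the supports of the cutoffs of the descendants of generation $j+m$. By (2.6),
$$|E_\sigma|\le C(2/\log j)^m\le j^{-n(n-1)}.$$
Off this set, the functions $\omega$ of generations $j,\dots,j+m-1$ add up to $1$. Thus $G_\sigma\ge2^j(2j)^{-nm}-2A\ge j^n$ there. ∎

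## 3. An interval of singular times

### 3.1. The setup

For $\theta\in(0,1)$ and even $w\in C(\overline{B_1})$, let $\mathcal L_\theta w$ be the element of $\mathcal V$ with boundary values $\min\{1,|x_n|/\theta\}\,w$ on $\partial B_1$. The operator $\mathcal L_\theta$ is linear, preserves order, and does not increase the uniform norm.

Let $\mathbf R\in\mathcal X$. Let $U=(U^\tau)\in C([0,\frac12]\times\overline{B_1})$ be even and nondecreasing in $\tau$. For a node $\sigma$ of generation $j$, define on $\overline{B_1}$
$$w_\sigma^\tau=\frac{(U^\tau-\Phi_\sigma)(y_\sigma+r_j\,\cdot\,)}{a_j},\qquad V_\sigma^\tau=\mathcal L_{j^{-n}}w_\sigma^\tau.$$

We assign a closed interval $I_\sigma$ to each node, starting with $I_{\rm root}=[0,\frac12]$. The function
$$\tau\longmapsto\tau+V_\sigma^\tau(e_n/2) \tag{3.1}$$
is continuous and strictly increasing. Divide $I_\sigma$ into $N_j$ consecutive closed intervals on which it has equal increments. Give the $k$-th interval to all children in the $k$-th group.

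For a child $\sigma'$ of $\sigma$, put $\tau_{\sigma'}=\min I_{\sigma'}$ and $z_{\sigma'}=(y_{\sigma'}-y_\sigma)/r_j$. Let $\pi$ be the radial retraction of $\mathcal P$ onto $\{\|R\|\le A\}$. Define $\mathcal T(\mathbf R,U)\in\mathcal X$ by
$$\mathcal T(\mathbf R,U)_{\sigma'}=\pi\big(T_{z_{\sigma'}}V_\sigma^{\tau_{\sigma'}}\big). \tag{3.2}$$

The map $\mathcal T$ is continuous when $U$ carries the uniform norm. Indeed, $V_\sigma^\tau$ depends continuously on $(\mathbf R,U,\tau)$. Since (3.1) is strictly increasing, induction on the generation shows that the endpoints of each $I_\sigma$ depend continuously on $(\mathbf R,U)$.

The goal of this section is the following.

**Proposition 3.1.** *For $J$ large there is $\delta_\circ>0$ with the following property. Let $0<\delta\le\delta_\circ$. Suppose that each $U^\tau$ solves the obstacle problem in $B_1$ with obstacle $\varphi_{\mathbf R}(x')-x_n^2/(2\delta)$, and that*
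$$|U^\tau-S\gamma|\le1\ \text{ in }B_1\text{ for all }\tau,\qquad\mathcal T(\mathbf R,U)=\mathbf R. \tag{3.3}$$
*Then, for every $\tau\in[0,\frac12]$, there is an uncountable subset of $\operatorname{supp}\Delta U^\tau$, of dimension at least $n-s$, at whose points the contact set of $U^\tau$ has lower density zero.*

### 3.2. Linearization at one scale

**Lemma 3.2.** *Let $\theta\in(0,1)$ and $G\in L^\infty(B_1')$. Let $w\in C(\overline{B_1})$ be even, with $|w|\le1$. Assume that:*

*(a) $w\ge0$ on $B_1'$, and $w$ is superharmonic in $B_1\setminus\Pi$;*

*(b) $\Delta w=2G\mathcal H$ in the open set $B_1\cap\{w>\theta-|x_n|/\theta\}$;*

*(c) $G\ge-2A$, and $G\ge1/\theta$ outside a set $E\subset B'_{1/2}$ with $|E|\le\theta^{n-1}$.*

*Then $|w-\mathcal L_\theta w|\le C\theta$ in $B_{1/2}$, where $C$ depends only on $n$.*

*Proof.* Let $V=\mathcal L_\theta w$. By the maximum principle $|V|\le|x_n|/\theta$, so $|\partial_nV|\le1/\theta$ on $B_1'$. By reflection, also $|\partial_nV|\le C_1(n)$ on $B'_{1/2}$.

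Let $Z$ be harmonic in $B_1$ with boundary values $(1-|x_n|/\theta)_+$. Then $0\le Z\le C\theta$ in $B_{1/2}$, and $|w-V|\le Z$ on $\partial B_1$. By (a) and the minimum principle in each half ball,
$$w\ge V-Z.$$

For the upper bound, put
$$\overline w=V+Z+(C_1+2A)\,S\chi_E+\theta.$$
By (c),
$$\Delta\overline w=2\big(\partial_nV-(C_1+2A)\chi_E\big)\mathcal H\le2G\mathcal H.$$
Also $\overline w\ge\theta-|x_n|/\theta$. Hence, by (b), the function $w-\overline w$ is subharmonic wherever it is positive. It is negative on $\partial B_1$, so $w\le\overline w$. Finally, $S\chi_E\le C\theta$ by (2.2). ∎

### 3.3. Proof of Proposition 3.1

*Step 1.* We check the hypotheses of Lemma 3.2. Let $|\sigma|=j$, $\theta=j^{-n}$, $w=w_\sigma^\tau$ and $G=G_\sigma$. Condition (a) holds because $U^\tau$ is superharmonic and $U^\tau\ge\varphi_{\mathbf R}=\Phi_\sigma$ on $\Pi$. Condition (c) is Lemma 2.1(ii).

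By Lemma 2.1 and Taylor's formula in $x_n$,
$$\varphi_{\mathbf R}(x')-\Phi_\sigma(x)\le2^{j+1}b_j|x_n|+\Lambda x_n^2\quad\text{in }B_\sigma.$$
If $\delta_\circ\le1/(4\Lambda)$, it follows that on the rescaled contact set
$$w\le2^{j+1}|x_n|-\frac{r_j^2}{4\delta a_j}\,x_n^2. \tag{3.4}$$
Since $s>2$, by (2.5) we can choose $\delta_\circ$ so that
$$\delta_\circ(2^{j+1}+j^n)^2a_jr_j^{-2}\le j^{-n}\qquad\text{for all }j\ge J.$$
The right hand side of (3.4) is then at most $\theta-|x_n|/\theta$. Since $U^\tau$ is harmonic off its contact set, (b) follows.

*Step 2.* We prove by induction on the generation that
$$|w_\sigma^\tau|\le1\ \text{ in }B_1\qquad\text{for all }\tau\in I_\sigma. \tag{3.5}$$
For the root this is (3.3). Assume it for a node $\sigma$ of generation $j$, and let $\sigma'$ be a child.

We have $|V_\sigma^\tau|\le1$ for $\tau\in I_\sigma$. By (2.3), the retraction in (3.2) is inactive, so
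$$R_{\sigma'}=T_{z_{\sigma'}}V_\sigma^{\tau_{\sigma'}}.$$
The increment of (3.1) over $I_\sigma$ is at most $3$. Thus, for $\tau\in I_{\sigma'}$, the nonnegative function $V_\sigma^\tau-V_\sigma^{\tau_{\sigma'}}\in\mathcal V$ is at most $3/N_j$ at $e_n/2$.

Lemma 3.2, (2.4) and (2.3) now give, in $B_{1/j}(z_{\sigma'})$,
$$\begin{aligned}|w_\sigma^\tau-\widehat{R_{\sigma'}}|&\le|w_\sigma^\tau-V_\sigma^\tau|+|V_\sigma^\tau-V_\sigma^{\tau_{\sigma'}}|+|V_\sigma^{\tau_{\sigma'}}-\widehat{R_{\sigma'}}|\\&\le\frac C{j^n}+\frac C{jN_j}+\frac C{j^n}\ \le\ \frac{C\log j}{j^s}.\end{aligned}$$
The constant depends only on $n$. For $J$ large, the last expression is at most $a_{j+1}/a_j$. Since
$$w_{\sigma'}^\tau=\frac{a_j}{a_{j+1}}\big(w_\sigma^\tau-\widehat{R_{\sigma'}}\big)\big(z_{\sigma'}+\cdot/j\big),$$
this proves (3.5) for $\sigma'$.

*Step 3.* We construct the set. Fix $\tau$ and select the root. For each selected node, select one group of children whose interval contains $\tau$. Let $Y$ be the set of limits of the centres along selected branches. It is uncountable because $M_j\ge2$.

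Distribute a unit mass equally among the selected children at each step. A selected ball of generation $j$ receives mass $\prod_{i=J}^{j-1}M_i^{-1}\le r_j^{n-s}$. A set of diameter $r\in[r_{j+1},r_j)$ meets at most one such ball. Its mass is therefore at most $(jr)^{n-s}\le C_\eta r^{n-s-\eta}$ for every $\eta>0$. Hence $\dim Y\ge n-s$.

*Step 4.* Let $y\in Y$, and let $\sigma$ run along its branch. Then $B_{r_j/2}(y)\subset B_\sigma$. By (3.4) and (3.5), the contact set in $B_\sigma$ lies in the slab
$$\{|x_n|\le C(2^ja_j)^{1/2}\}.$$
Its width is $o(r_j)$ by (2.5). Thus the contact set has lower density zero at $y$.

Suppose that $U^\tau$ were harmonic near $y$. Then $\Delta w_\sigma^\tau=2G_\sigma\mathcal H$ in all of $B_1$ for large $j$. Test this against a fixed nonnegative bump function equal to $1$ on $B_{1/2}$. The left hand side stays bounded by (3.5), while the right hand side tends to infinity by Lemma 2.1(ii). Hence $y\in\operatorname{supp}\Delta U^\tau$. ∎

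## 4. Proof of the main result

*Proof of Theorem 1.1.* We place copies of the local construction along a line, one for each interval in a geometric decomposition of $(-\infty,0)$. The constants $J,\Lambda,\delta_\circ$ are fixed first. We then choose $\eta$ small, and finally $\delta$ small.

*Step 1.* We define the obstacles. Let $\kappa=1-1/(4\Lambda)$. For $i\in\mathbb Z$, put
$$c_i=-\kappa^i,\qquad\ell_i=\frac{\kappa^i}{2\Lambda}=2(c_{i+1}-c_i),\qquad d_i=\max\{\kappa^{i/2},\kappa^{i/(2n)}\},\qquad\rho_i=\eta d_i.$$
Thus $\kappa^i=\min\{d_i^2,d_i^{2n}\}$ and $d_{i+1}\le\kappa^{1/(2n)}d_i$. For small $\eta$, the discs $D_i=B'_{4\rho_i}(d_ie_1)$ are disjoint. The smooth function
$$g_\circ(x')=-2^n\eta^{-2n}\frac{|x'|^{2n}}{(1+|x'|^2)^{n-1}}$$
satisfies $g_\circ\le c_i$ on $\{|x'|\ge\rho_i\}$, and in particular on $D_i$.

Given $(\mathbf R^i)_{i\in\mathbb Z}\in\mathcal X^{\mathbb Z}$, define
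$$g=g_\circ+\sum_{i\in\mathbb Z}\zeta\Big(\frac{\cdot-d_ie_1}{2\rho_i}\Big)\Big(c_i+\ell_i\,\varphi_{\mathbf R^i}\Big(\frac{\cdot-d_ie_1}{\rho_i}\Big)-g_\circ\Big),\qquad h(x)=-\frac{x_n^2}2+\delta g(x').$$

After rescaling $D_i$ to unit size, the $i$-th term has $C^\beta$ norm at most $C_{\beta,\eta}\kappa^i$ for $\beta<s$. The series $\sum_{i\ge0}\kappa^id_i^{-\beta}$ converges, and the sum over $i<0$ is locally finite. Hence $h\in C^{s-}$. Since $\kappa^i\le d_i^2$, we also have $|D^2g|\le C_\eta$. So $|\Delta h+1|\le\varepsilon$ for small $\delta$.

On $D_i$ we have $g\le c_i/2$. Consequently,
$$g(0)=0,\qquad g\le-c\min\{|x'|^2,|x'|^{2n}\}. \tag{4.1}$$
This gives the remaining stated properties of $h$. All these bounds are uniform on $\mathcal X^{\mathbb Z}$.

*Step 2.* We choose the parameters. Let $u^t$ solve (1.2), and for $\tau\in[0,\frac12]$ put
$$U_i^\tau=\frac{u^{\delta(c_i+\ell_i\tau)}(d_ie_1+\rho_i\,\cdot\,)-\delta c_i}{\delta\ell_i}.$$
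This function is even. It is the least superharmonic majorant of $\max\{h_i,\tau\}$, where $h_i$ is the same rescaling of $h$. For $|x'|\le2$,
$$h_i=\varphi_{\mathbf R^i}(x')-\frac{x_n^2}{2\delta_i},\qquad\delta_i=\frac{\delta\ell_i}{\rho_i^2}\le\frac\delta{\eta^2}.$$
We require $\delta/\eta^2\le\min\{\delta_\circ,\Lambda^{-2},\frac12\}$.

The obstacle depends continuously on $(\mathbf R^i)$, locally uniformly in $x$. By (4.1), the function $\max\{h,t\}$ depends continuously on $(\mathbf R^i)$ and $t$ in the uniform norm. So does $u^t$. Therefore
$$(\mathbf R^i)_i\longmapsto\big(\mathcal T(\mathbf R^i,U_i)\big)_i$$
is a continuous self-map of the compact convex set $\mathcal X^{\mathbb Z}$. By the Schauder–Tychonoff theorem it has a fixed point. We fix the corresponding obstacle.

*Step 3.* We verify the first condition in (3.3). Fix $i$, and let $\gamma$ be the density associated with $\mathbf R^i$. The function $U_i^\tau$ is nonnegative and superharmonic, and $U_i^\tau\ge S\gamma$ on $\overline{B_2'}\supset\operatorname{supp}\gamma$. Hence
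$$U_i^\tau\ge S\gamma\quad\text{in }\mathbb R^n.$$

For the upper bound we locate the set $\{h>\delta c_i\}$. In it, $x_n^2<2\delta\kappa^i\le\rho_i^2$. Moreover, $x'$ lies either in $B'_{\rho_i}$ or in a disc $D_k$ with $c_k/2>c_i$, and the latter forces $d_k\le2d_i$. The discs with $d_k\le\rho_i$ lie in $B'_{2\rho_i}$, and there are at most $C|\log\eta|$ others.

After rescaling, the set $\{h_i>0\}\cap\{|x'|\ge4\}$ is thus covered by at most $C|\log\eta|$ balls $B_9(x_k)$ with $|x_k|\ge c/\eta$. Here $c$ and $C$ depend only on $n$ and $\kappa$. Consider the superharmonic function
$$\overline U=\frac12+S(\gamma_+)+2\Lambda\sum_k\min\Big\{1,\Big(\frac9{|x-x_k|}\Big)^{n-2}\Big\}.$$
Since $h_i\le2\Lambda$, we have $\overline U\ge h_i$ for $|x'|\ge4$. For $|x'|<4$,
$$h_i\le(\varphi_{\mathbf R^i})_+-\frac{x_n^2}{2\delta_i}\le S(\gamma_+)+\Lambda|x_n|-\frac{x_n^2}{2\delta_i}\le S(\gamma_+)+\frac12.$$
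Also $\overline U\ge\tau$. It follows that $U_i^\tau\le\overline U$.

Outside $B_1'$ we have $\gamma\ge0$. So Lemma 2.1(ii) for the root and (2.2) give $S(\gamma_-)\le C(n)J^{-n}\le1/4$. In $B_1$, the last term of $\overline U$ is at most $C\eta^{n-2}|\log\eta|$, which is at most $1/4$ for small $\eta$. Hence $0\le U_i^\tau-S\gamma\le1$ in $B_1$.

*Step 4.* Every $t<0$ has the form $\delta(c_i+\ell_i\tau)$ with $i\in\mathbb Z$ and $\tau\in[0,\frac12]$. Proposition 3.1 gives an uncountable subset of $\operatorname{supp}\Delta u^t$, of dimension at least $n-s$, where the contact set has lower density zero. These points belong to $\Gamma^t$, and they are singular by the dichotomy of Section 2.1. ∎

*Proof of Corollary 1.3.* Part (i) combines Theorems 1.1 and 1.2. For (ii), take $s=n$, $\varepsilon=1/2$ and $Q=-2h$. By Frostman's characterization, recalled in [SS, §1.1], the measure $-\Delta u^t$ is the equilibrium measure for its own mass $m(t)$. This mass is continuous in $t$ and vanishes at $t=0$. Since the density is bounded,
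$$|t|\le u^t(0)-t\le C\,m(t)^{2/n}\qquad(t<0).$$
So $m(t)$ takes every positive value. The singular points found in Step 4 lie in the support of the measure. ∎

## 5. The upper bound

We now prove Theorem 1.2. By approximating $s$ from below, we may assume that $h\in C^s_{\rm loc}$ with $2<s<4$ and $s\ne3$.

### 5.1. Three types of singular points

Let $\mathcal Q$ be the set of even functions $q\in H^1_{\rm loc}(\mathbb R^n)$ that are harmonic off $\Pi$, are homogeneous of some degree in $[3,4]$, and satisfy $\int_{\partial B_1}q^2=1$ and $\int_{B_1}|\nabla q|^2\le4$. This set is compact in $L^2_{\rm loc}$. The following expansion is proved in Appendix A.

**Proposition 5.1.** *At a point of $\Sigma^t$ of rank one, take coordinates centred at the point in which $\ker p=\Pi$. There is $\psi=\sqrt{f(0)}\,x_n+\psi_2$, with $\psi_2$ a quadratic form, such that $P=\psi^2/2$ satisfies*
$$F:=f-\Delta P=O(|x|^{s-2}).$$
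*Moreover, with $v=\tilde u^t-P$ and $\nu(r)=\|v(r\,\cdot)\|_{L^2(\partial B_1)}$, one of the following holds:*

*(a) $v=O(|x|^\beta)$ for every $\beta<s$;*

*(b) $s>3$, $v=O(|x|^\beta)$ for every $\beta<3$, $r^s=o(\nu(r))$, and for every $R$,*
$$\operatorname{dist}_{L^2(B_R)}\big(v(r\,\cdot)/\nu(r),\,\mathcal Q\big)\to0\quad\text{as }r\to0.$$

A pair $(x,t)$ with $x\in\Sigma^t$ has *type I* if its rank is at least two, and in that case we put $P=p$. Pairs of rank one have *type II* if (a) holds and *type III* otherwise. Let $E_{\rm I},E_{\rm II},E_{\rm III}$ be the corresponding sets of points $x$, with all times taken together.

**Lemma 5.2.** *We have $\dim E_{\rm I}\le n-2$, $\dim E_{\rm II}\le n-1$ and $\dim E_{\rm III}\le n-2$.*

*Proof. Step 1.* Let $(x,t)$ have rank at least $m$. In a fixed countable dense family of $m$-dimensional subspaces, choose $L$ with $L\cap\ker p=\{0\}$. By (2.1), for some integer $k$,
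$$\tilde u^t(x+X)>0\qquad\text{if }0<|X|\le1/k\ \text{ and }\operatorname{dist}(X,L)\le|X|/k.$$
Suppose that $(x,t)$ and $(y,t')$ share $L$ and $k$, with $t\le t'$ and $0<|x-y|\le1/k$. Then $\tilde u^t(y)\le\tilde u^{t'}(y)=0$, so $\operatorname{dist}(y-x,L)>|y-x|/k$. Such points lie locally on a Lipschitz graph over $L^\perp$. This proves the first two bounds.

*Step 2.* For type III we restrict $x$ to a bounded set. Let $E_{i,k}$ consist of the points of those pairs for which, for all $r\le1/k$,
$$\frac{\|\psi_2(r\,\cdot)\|_{L^\infty(B_i)}}r+\frac{\nu(r)}{r^2}+\frac{r^2\|F(r\,\cdot)\|_{L^\infty(B_i)}}{\nu(r)}+\operatorname{dist}_{L^2(B_i)}\Big(\frac{v(r\,\cdot)}{\nu(r)},\mathcal Q\Big)\le\frac1i.$$
For each $i$, these sets cover all the points under consideration as $k$ varies.

We claim that for every $\eta>0$ there is $i$ with the following property: for all $k$, all $x\in E_{i,k}$ and all $r\le1/k$, the set $E_{i,k}\cap B_r(x)$ lies within distance $\eta r$ of an $(n-2)$-plane through $x$.

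Given the claim, this set is covered by $C\eta^{2-n}$ balls of radius $\eta r$ centred on it. Iteration gives $\dim E_{i,k}\le n-2+C/|\log\eta|$, and the third bound follows by letting $\eta\to0$.

*Step 3.* Suppose that the claim fails for every $i$, at a pair $(x_i,t_i)$ and a radius $r_i$. Use the coordinates of Proposition 5.1 at $x_i$. Along a subsequence, $v_i(r_i\,\cdot)/\nu_i(r_i)\to q\in\mathcal Q$. Let
$$L=\{z\in\Pi:\partial_zq=0\}.$$
Then $\dim L\le n-2$, since otherwise $q$ would be a multiple of $|x_n|$. We can therefore choose pairs $(y_i,t_i')$ in the same class with $z_i=y_i/r_i\in B_1$ and $z_i\to z\notin L$. We use primes for the objects associated with these pairs. Put
$$m_i=\max\{\nu_i(r_i),\nu_i'(r_i)\},\qquad\Theta_i(X)=\frac{P_i'(r_i(X-z_i))-P_i(r_iX)}{m_i}.$$

The polynomials $\Theta_i$ have degree at most four, and they satisfy $\Delta\Theta_i\to0$ and $\Theta_i(z_i)\le0\le\Theta_i(0)$. Up to terms bounded in $L^2_{\rm loc}$, they equal $(\tilde u^{t_i'}-\tilde u^{t_i})(r_i\,\cdot)/m_i$, which has a sign. Hence they are bounded. Otherwise a normalized limit would be a nonzero harmonic polynomial of one sign with a zero. Thus, along a subsequence, $\Theta_i\to\Theta$ with $\Theta$ harmonic.

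Let $\alpha_i=\psi_i(r_i\,\cdot)/r_i$ and $\alpha_i'=\psi_i'(r_i(\cdot-z_i))/r_i$. Along a subsequence $\alpha_i\to cX_n$ with $c>0$, and
$$(\alpha_i'-\alpha_i)(\alpha_i'+\alpha_i)=2m_ir_i^{-2}\,\Theta_i\to0.$$
After changing the sign of $\psi_i'$ if necessary, $\alpha_i'\to cX_n$ as well. So $z\in\Pi$, and the hyperplanes of the primed pairs converge to $\Pi$. The same identity shows that $\Theta_i$ is divisible by $\alpha_i'+\alpha_i$, hence $\Theta$ is divisible by $X_n$. Being harmonic, $\Theta$ is odd.

Now pass to the limit in $(\tilde u^{t_i'}-\tilde u^{t_i})(r_i\,\cdot)/m_i$ and take the even part. We find $q'\in\mathcal Q$ and $a,b\ge0$ with $\max\{a,b\}=1$ such that
$$a\,q'(\cdot-z)-b\,q$$
has a sign. A harmonic function of one sign in a half space grows at most linearly along interior rays. Since $q$ and $q'$ have degree at least three, this forces $aq'=bq$. If $\lambda$ is the degree of $q$, then for $X_n>0$,
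$$-\partial_zq(X)=\lim_{R\to\infty}R^{1-\lambda}\big(q(RX-z)-q(RX)\big)=0.$$
Thus $z\in L$, a contradiction. ∎

### 5.2. Comparison of singular times

Fix a small $\varepsilon>0$, and assign exponents to the three types by
$$(\beta,\mu)=(2,\ \varepsilon),\qquad(s-\varepsilon,\ 1+\varepsilon),\qquad(3-\varepsilon,\ 1+\varepsilon).$$

**Lemma 5.3.** *The pairs of each type can be covered by countably many sets on which*
$$|t-t'|\le C|x-y|^{\beta-\mu}\qquad\text{for all pairs }(x,t),\ (y,t').$$

*Proof. Step 1.* Fix a singular pair $(x,t)$. For $t'>t$, the function $u^{t'}-u^t$ is nonnegative, and harmonic in $\Omega^t$. If $B_R$ contains the contact set of $u^t$, then
$$u^{t'}-u^t\ge(t'-t)\big(1-(R/|\cdot|)^{n-2}\big)\quad\text{outside }B_R. \tag{5.1}$$
The set $\Omega^t$ is connected, since the subharmonicity of $\tilde u^t$ excludes bounded components. By Harnack's inequality, $u^{t'}-u^t\ge c(t'-t)$ on each compact subset of $\Omega^t$.

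By (2.1), near $x$ the set $\Omega^t\cup\{x\}$ contains any given closed cone with vertex $x$ that meets $x+\ker p$ only at $x$. We can choose this cone to carry a positive homogeneous harmonic function of degree at most $\mu$ that vanishes on its boundary. In rank one, take a cone close to a half space. In higher rank, remove a thin conical neighbourhood of an $(n-2)$-plane containing $\ker p$, and use that this plane has zero capacity. Comparison gives, for small $r$,
$$\sup_{B_r(x)}(u^{t'}-u^t)\ge c\,r^\mu(t'-t)\qquad\text{for all }t'>t. \tag{5.2}$$
By (2.1) and Proposition 5.1, we also have
$$|\tilde u^t(x+\cdot)-P|+r^2|f(x+\cdot)-\Delta P|\le Cr^\beta\quad\text{in }B_r. \tag{5.3}$$

*Step 2.* Split the pairs into countably many sets of small spatial diameter on which (5.2) and (5.3) hold with uniform constants and radii. Take $(x,t)$ and $(y,t')$ in one such set, with $t\le t'$, and let $r\ge|x-y|$ be small.

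Put $\Theta=P'(\cdot-y)-P(\cdot-x)$. Since $\tilde u^{t'}\ge\tilde u^t$, (5.3) gives $\Theta\ge-Cr^\beta$ and $|\Delta\Theta|\le Cr^{\beta-2}$ in $B_{3r}(x)$. Also $\Theta(y)\le0$. By Harnack's inequality, $\Theta\le Cr^\beta$ in $B_r(x)$. Hence $u^{t'}-u^t\le Cr^\beta$ there. We conclude from (5.2) by letting $r\downarrow|x-y|$. ∎

*Proof of Theorem 1.2.* Consider a set of pairs from Lemma 5.3, whose spatial projection has dimension at most $m$. For $m'>m$, cover the projection by balls with $\sum r_i^{m'}$ arbitrarily small. The times occurring in the $i$-th ball lie in an interval $I_i$ of length $Cr_i^{\beta-\mu}$. Therefore
$$\int\sum_ir_i^{m'-\beta+\mu}\chi_{I_i}(t)\,dt\le C\sum_ir_i^{m'}.$$
It follows that almost every time slice has dimension at most $m-\beta+\mu$, and is empty if this number is negative.

By Lemma 5.2, the three types give the bounds
$$n-4+\varepsilon,\qquad n-s+2\varepsilon,\qquad n-4+2\varepsilon.$$
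Letting $\varepsilon\to0$ along a sequence proves the theorem. ∎

## Appendix A. The expansion at points of rank one

The arguments below adapt those of Weiss [We], Monneau [M] and Figalli–Serra [FSe] to a right hand side of limited smoothness. Approximating the solution by a square is an idea from [FRS].

We use the following theorem of Franceschini and Savin [FSa]: *the thin obstacle problem with zero obstacle has no nonzero even homogeneous solution of degree in $(2,3)$.*

Normalize $f(0)=1$, and write $\tilde u=\tilde u^t$, $K=\{\tilde u=0\}$ and $p=x_n^2/2$.

**Lemma A.1.** *Let $2<s<4$. Let $P=\psi^2/2$, where $\psi=x_n+\psi_2$ and $\psi_2$ is a quadratic form, and suppose that $F=f-\Delta P=O(|x|^{s-2})$. Put $v=\tilde u-P$ and*
$$\lambda=\sup\{\beta\le s:v=O(|x|^\beta)\}\ \ge2.$$
*Assume that $\lambda<s$, and that $\psi_2=0$ if $\lambda=2$. Then $r^\beta=o(\nu(r))$ for every $\beta>\lambda$.*

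*Moreover, every sequence $r_k\to0$ has a subsequence along which $v(r_k\,\cdot)/\nu(r_k)\to q$ in $L^2_{\rm loc}(\mathbb R^n)$ and in $L^2(\partial B_1)$. The limit is a $\lambda$-homogeneous solution of the thin obstacle problem on $\Pi$, possibly not even, with $\int_{B_1}|\nabla q|^2\le\lambda$.*

*Proof. Step 1.* We have $\Delta v=F-f\chi_K$. Almost everywhere on $K$ near $0$, we have $v\Delta v=P\Delta P\ge0$. Thus $v\Delta v\ge-|Fv|$ and $\Delta|v|\ge-|F|$. Put
$$H(r)=\nu(r)^2,\qquad D(r)=r^{2-n}\int_{B_r}|\nabla v|^2.$$
The mean value inequality, Caccioppoli's inequality, and testing the equation against a cutoff give
$$\sup_{B_r}|v|+D(r)^{1/2}+r^{2-n}|K\cap B_r|\le C\Big(r^{-n}\int_{B_{2r}}v^2\Big)^{1/2}+Cr^s. \tag{A.1}$$

For $W_\beta=r^{-2\beta}(D-\beta H)$, direct differentiation yields
$$rW_\beta'=2r^{1-n-2\beta}\int_{\partial B_r}(x\cdot\nabla v-\beta v)^2+2r^{2-n-2\beta}\int_{B_r}(\beta v-x\cdot\nabla v)\Delta v,$$
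$$r\,(r^{-2\beta}H)'=2W_\beta+2r^{2-n-2\beta}\int_{B_r}v\Delta v. \tag{A.2}$$
Let $\theta=(s-\lambda)/4$ and $\beta\in[(2+\lambda)/2,\ \lambda+\theta]$. On $K\cap B_r$,
$$(\beta v-x\cdot\nabla v)\Delta v=\big((\beta/2-1)\psi^2-\psi\psi_2\big)\Delta P\ge-Cr^4.$$
Off $K$ we have $\Delta v=F$. Since the right hand side of (A.1) is $O(r^{\lambda-\theta})$, we obtain, uniformly in $\beta$,
$$\begin{aligned}rW_\beta'&\ge2r^{1-n-2\beta}\int_{\partial B_r}(x\cdot\nabla v-\beta v)^2-Cr^{2\lambda-2\beta+3\theta},\\ r\,(r^{-2\beta}H)'&\ge2W_\beta-Cr^{2\lambda-2\beta+3\theta}.\end{aligned} \tag{A.3}$$

*Step 2.* Let $\lambda<\beta\le\lambda+\theta$. By (A.3), the limit $W_\beta(0+)$ exists in $[-\infty,\infty)$. If it were nonnegative, (A.3) would give $H=O(r^{2\beta})$. Then $v=O(|x|^\beta)$ by (A.1), contrary to the definition of $\lambda$. Hence $W_\beta\le-c_\beta<0$ for small $r$, and so
$$D\le\beta H,\qquad \beta H\ge c_\beta r^{2\beta}. \tag{A.4}$$
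This proves the first assertion.

If $\beta<\lambda$, or if $\beta=\lambda=2$, then $W_\beta(0+)=0$ by (A.1) and (2.1). Integrate (A.3) from $0$, and let $\beta\uparrow\lambda$ in the first case. This gives
$$2r^{-n}\int_{B_r}(x\cdot\nabla v-\lambda v)^2\le D-\lambda H+Cr^{2\lambda+3\theta}. \tag{A.5}$$
By (A.4), the right hand side is $o(H)$.

*Step 3.* The functions $v_k=v(r_k\,\cdot)/\nu(r_k)$ are bounded in $H^1(B_1)$. By (A.4) and (A.5), a weak limit $q$ is $\lambda$-homogeneous, has unit norm on $\partial B_1$, and satisfies $\int_{B_1}|\nabla q|^2\le\lambda$. This holds for every sequence, so convergence of traces gives $\nu(Rr)/\nu(r)\to R^\lambda$. Hence the convergence extends to $L^2_{\rm loc}(\mathbb R^n)$.

Since $r^s=o(\nu(r))$, we have
$$\Delta v_k\le o(1),\qquad v_k\Delta v_k\ge-o(1)|v_k|,\qquad v_k\ge-o(1)\ \text{ on }\Pi.$$
The last inequality uses $P=O(|x|^4)$ on $\Pi$. By (2.1), also $\Delta v_k\to0$ locally uniformly off $\Pi$. Therefore $q$ is superharmonic, harmonic off $\Pi$, and nonnegative on $\Pi$. By lower semicontinuity, $\int\nabla q\cdot\nabla(\phi q)\le0$ for all test functions $\phi\ge0$. These conditions are the weak form of the thin obstacle problem. ∎

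The odd part of such a limit $q$ is harmonic in $\mathbb R^n$, and its even part again solves the thin obstacle problem.

*Proof of Proposition 5.1. Step 1.* Let $s<3$ and take $P=p$. Suppose that (a) fails, so that Lemma A.1 applies with $\lambda\in[2,3)$. By [FSa], $\lambda=2$.

The polynomial $\Xi=|x'|^2-(n-1)x_n^2$ is harmonic and has the same degree as $q$. Hence $\int q\,\Delta(\phi\Xi)=0$ for radial cutoffs $\phi$. Since $\Xi>0$ on $\Pi\setminus\{0\}$, the measure $\Delta q\le0$ vanishes. So $q=\frac12x\cdot Mx$, with $\operatorname{tr}M=0$ and $M\ge0$ on $\Pi$. In particular $M_{nn}\le0$.

For a unit vector $e$, let $p_e=\frac12(e\cdot x)^2$. Adding the harmonic quadratic form $p-p_e$ to $v$ does not change $W_2$, and $W_2\ge-Cr^{3\theta}$ by (A.5). Also $(\tilde u-p_e)\Delta(\tilde u-p_e)\ge-C|x|^s$. Integrating (A.2) for the function $\tilde u-p_e$, we get
$$\int_{\partial B_1}\big(r^{-2}v(r\,\cdot)+p-p_e\big)^2\ge\int_{\partial B_1}(p-p_e)^2-Cr^{3\theta}.$$
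Expand the square and divide by $r^{-2}\nu(r)$, which tends to zero and is at least $cr^\theta$. In the limit,
$$\int_{\partial B_1}q\,(p-p_e)\ge0.$$
This says that $e\cdot Me\le M_{nn}\le0$ for every unit vector $e$. Since $M$ has zero trace, $M=0$, a contradiction. Thus (a) holds.

*Step 2.* Let $3<s<4$. By Step 1, $\tilde u-p=O(|x|^\beta)$ for every $\beta<3$. With (A.1), this gives
$$|K\cap B_r|\le Cr^{n-2+\beta},\qquad|x_n|\le Cr^{\beta/2}\ \text{ on }K\cap B_r.$$
Choose a linear form $L$ with $\Delta(x_n^2L)=\nabla f(0)\cdot x$, and put $v_\circ=\tilde u-p-x_n^2L$. For every odd homogeneous harmonic cubic $Y$,
$$r\frac d{dr}\int_{\partial B_1}\frac{v_\circ(r\,\cdot)}{r^3}\,Y=r^{-n-4}\int_{B_r}Y\Delta v_\circ=O\big(r^{s-3}+r^{3\beta/2-4}\big).$$
Take $\beta$ close to $3$. It follows that there are an odd homogeneous harmonic cubic $p_3$ and $\vartheta>0$ such that
$$\int_{\partial B_1}\big(r^{-3}v_\circ(r\,\cdot)-p_3\big)Y=O(r^\vartheta)\qquad\text{for all such }Y. \tag{A.6}$$

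Set $\psi_2=x_nL+p_3/x_n$. Then $P=p+x_n^2L+p_3+\frac12\psi_2^2$, so $f-\Delta P=O(|x|^{s-2})$ and $\lambda\ge3$. If $\lambda=s$, we have (a).

Otherwise Lemma A.1 applies. The odd part of each limit $q$ is harmonic and homogeneous of degree $\lambda\in[3,4)$. It vanishes if $\lambda>3$, because the degree is not an integer. It vanishes if $\lambda=3$, by (A.6) and the lower bound on $\nu$. Hence every limit lies in $\mathcal Q$, which gives (b). ∎

## References

[C1] L. Caffarelli, *The regularity of free boundaries in higher dimensions*, Acta Math. 139 (1977).

[C2] L. Caffarelli, *The obstacle problem revisited*, J. Fourier Anal. Appl. 4 (1998).

[CF] G. Colombo, A. Figalli, *Generic regularity of equilibrium measures for the logarithmic potential with external fields*, arXiv:2412.15825.

[FGS] M. Focardi, M. S. Gelli, E. Spadaro, *Monotonicity formulas for obstacle problems with Lipschitz coefficients*, Calc. Var. Partial Differential Equations 54 (2015).

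[FRS] A. Figalli, X. Ros-Oton, J. Serra, *Generic regularity of free boundaries for the obstacle problem*, Publ. Math. IHÉS 132 (2020).

[FSa] F. Franceschini, O. Savin, *A note on the frequency gaps between integers in the thin obstacle problem*, arXiv:2412.13425, Theorem 1.

[FSe] A. Figalli, J. Serra, *On the fine structure of the free boundary for the classical obstacle problem*, Invent. Math. 215 (2019).

[FZ] F. Franceschini, W. Zatoń, *$C^\infty$ partial regularity of the singular set in the obstacle problem*, Anal. PDE 18 (2025).

[H] Y. Hu, *Generic regularity for the classical obstacle problem in dimension six*, arXiv:2612.20733.

[K] S. Kim, *Generic regularity for the classical obstacle problem in dimension five*, arXiv:2611.39276.

[KM] A. Kuijlaars, K. McLaughlin, *Generic behavior of the density of states in random matrix theory and equilibrium problems in the presence of real analytic external fields*, Comm. Pure Appl. Math. 53 (2000).

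[M] R. Monneau, *On the number of singularities for the obstacle problem in two dimensions*, J. Geom. Anal. 13 (2003).

[S1] D. Schaeffer, *An example of generic regularity for a non-linear elliptic equation*, Arch. Rational Mech. Anal. 57 (1974).

[S2] D. Schaeffer, *Some examples of singularities in a free boundary*, Ann. Scuola Norm. Sup. Pisa 4 (1977).

[SS] S. Serfaty, J. Serra, *Quantitative stability of the free boundary in the obstacle problem*, Anal. PDE 11 (2018).

[We] G. Weiss, *A homogeneity improvement approach to the obstacle problem*, Invent. Math. 138 (1999).

[Wh] H. Whitney, *A function not constant on a connected set of critical points*, Duke Math. J. 1 (1935).

[Z] *Zero-dimensional singular times for parabolic obstacle problems with time-dependent diffusion*, arXiv:2612.18918, Theorem 9.11.
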